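# Liquid-vapour order parameter near a hydrophobic wall: breakdown of the ordinary surface law at the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of water near a weakly attractive 9-3 wall have suggested that the difference between the surface densities of the coexisting phases vanishes with the ordinary exponent $\beta_1\approx0.8$. We show in two models that this law is not asymptotic. For the three-dimensional lattice gas we prove, without approximation, that it fails at almost every wall strength. If the exponents exist, the true one is at least the surface tension exponent $\mu$, and $\mu\ge\beta+\beta_1$. For local free-energy functionals with non-classical exponents we prove the law which replaces it. At a hydrophobic 9-3 wall the local order parameter vanishes as $\tau^{\beta+3\nu}/|\ln\tau|^3$, where $\tau$ is the reduced temperature and $\beta+3\nu\approx2.22$. The liquid is then separated from the wall by a vapour layer which grows faster than the correlation length.

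## 1. Introduction

A liquid is depleted near a wall which attracts it weakly. This depletion matters for hydrophobic attraction, slip and evaporation from pores, and it grows on heating along the coexistence curve. The distinction between the two phases at a distance $z$ from the wall is measured by the local order parameter

$$\Delta\rho(z)=[\rho_l(z)-\rho_v(z)]/2. \tag{1}$$

Let $\tau=1-T/T_C$. The bulk order parameter, correlation length and surface tension vary as $\Delta\rho_b\propto\tau^\beta$, $\xi\propto\tau^{-\nu}$ and $\sigma\propto\tau^\mu$, with $\beta\approx0.326$, $\nu\approx0.630$ and $\mu\approx1.26$. A wall which prefers neither phase shows the *ordinary* transition, where $\Delta\rho\propto\tau^{\beta_1}$ with $\beta_1\approx0.8$ [1]. A surface field produces the *normal* transition, with a singularity $\tau^{2-\alpha}$ common to both phases [2]. For short-range forces, Cahn's argument predicts complete drying or wetting before $T_C$ is reached [3], after which $\Delta\rho(z)=0$. An attractive long-range tail of the wall potential suppresses the drying transition [4, 5], so that $\Delta\rho(z)$ remains positive up to $T_C$.

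Brovchenko, Geiger and Oleinikova [6] simulated water between hydrophobic 9-3 walls. They found no vapour layer, and their surface exponent was close to $\beta_1$. They proposed that the surface densities obey

$$\rho_{l,v}=\text{regular terms}+B_-\tau^{2-\alpha}\pm B_1\tau^{\beta_1}, \tag{2}$$

and that this holds as $\tau\to0$ when the tail prevents drying. They obtained the same exponent for a Lennard-Jones fluid at a 10-4 wall [7]. A later study detected a drying layer and concluded that the depleted region grows like $\xi$ [8].

Subsequent theory has concentrated on contact angles. Evans, Stewart and Wilding [9] determined the surface phase diagram, and the film thickness for vanishing attraction at fixed temperature. Parry and Malijevský [10] found that the lines of constant contact angle meet at a single ordinary point at $T_C$. This makes (2) doubtful away from that point. To our knowledge, however, neither a proof that (2) fails nor the law which replaces it has been given.

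In this paper we first disprove the asymptotic ordinary law for almost every wall in the three-dimensional lattice gas. We then prove, for a class of local functionals, that a hydrophobic wall with an attractive tail $z^{-p}$ gives

$$\Delta\rho(z)\propto \tau^{\beta+p\nu}/|\ln\tau|^{p}. \tag{3}$$

The first result includes all fluctuations. The second is exact within a phenomenological theory which takes the bulk exponents as input.

## 2. Method

**Lattice gas.** Particles occupy $\mathbb Z^2\times\{1,2,\dots\}$ at the coexistence chemical potential. The nearest-neighbour energy is $-4J$, and the wall potential satisfies $\sum_z|V(z)|<\infty$. With $s_x=+1$ on occupied sites and $-1$ on empty ones, the Boltzmann weight is

$$\exp\Big(K\sum_{\langle xy\rangle}s_xs_y+\sum_xh_{z(x)}s_x\Big),\qquad K=\frac J{k_BT},\quad h_z=-\frac{V(z)}{2k_BT}-K\delta_{z1}. \tag{4}$$

Liquid and vapour are the limits of boxes resting on the wall, with $+$ or $-$ spins outside the other faces. Thus $\Delta\rho(z)=(\langle s_x\rangle^+-\langle s_x\rangle^-)/4$. We write $\Delta\rho_{\rm ord}$ for the first-layer value when all $h_z=0$. This quantity defines $\beta_1$.

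We use the following known facts.

- By the FKG inequality, $\langle s_x\rangle^+-\langle s_x\rangle^-$ is non-negative and decreases as the box grows [11].
- For any finite Ising ferromagnet and fields $h$ of arbitrary signs, Ding, Song and Sun [12] proved that
$$\langle s_x\rangle^+_h-\langle s_x\rangle^-_h\le2\langle s_x\rangle^+_{0}. \tag{5}$$
- In the Edwards–Sokal representation of a zero-field $+$ state, clusters joined to the boundary have spin $+$, and the other clusters have independent symmetric signs. The probability that $x$ is joined to the boundary is $\langle s_x\rangle^+$ [13].
- $\Delta\rho_b\to0$ as $T\uparrow T_C$ [14].

Finally, take an $n\times n\times H$ box without fields. Let $Z^{++}$ be its partition function with $+$ boundary spins, and $Z^{+-}$ that with $-$ boundary spins above mid-height. The surface tension is [15]

$$\sigma=\lim_{H\to\infty}\sigma_H,\qquad \sigma_H=k_BT\lim_{n\to\infty}n^{-2}\ln(Z^{++}/Z^{+-}). \tag{6}$$

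It is positive below $T_C$ [16]. At fixed $H$ the lateral boundary spins do not affect $\sigma_H$.

**Local functional.** Let $m(z)$ be the bulk diameter minus the local density, so that vapour has $m>0$. We use a square-gradient functional of the Fisher–de Gennes and Fisher–Upton type [17, 18]. Its density-dependent gradient coefficient is removed by the substitution $m=M(\psi)$:

$$\Omega[\psi]=\int_0^\infty\big[\tfrac12\psi'^2+W(\psi)+U(z)m\big]dz+\tfrac12\kappa\, m(0)^2-h\,m(0). \tag{7}$$

Here $-U$ is the attractive tail and $\kappa\ge0$. The surface field $h$ represents the repulsive core and the missing neighbours. In microscopic units, bulk scaling gives

$$W=\xi^{-3}w(\xi^{1/2}\psi),\qquad M=\xi^{-a}f(\xi^{1/2}\psi),\qquad a=\beta/\nu. \tag{8}$$

We allow $1/2\le a<1$ and put $\eta=2a-1$. The Ising value is $a\approx0.518$. The scaling functions are arbitrary subject to three conditions.

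- The function $w$ is even, $C^3$, and positive except at its zeros $\pm1$. Also $w''(1)=1$ and $w''>0$ on $[1,\infty)$.
- The function $f$ is odd and $C^2$, with $f'>0$.
- For some $g>0$ and $j=0,1,2$, we have $w^{(j)}=(gu^6)^{(j)}+o(u^{6-j})$ and $f^{(j)}=(u^{2a})^{(j)}+o(u^{2a-j})$ as $u\to\infty$.

An example is $w=(u^2-1)^2(u^2+1)/16$ with $f=u(1+u^2)^{a-1/2}$.

The bulk phases have $\psi=\pm\psi_b$ and $m=\pm\Delta\rho_b$, where $\psi_b=\xi^{-1/2}$ and $\Delta\rho_b=f(1)\xi^{-a}$. At $T_C$, where $\xi=\infty$, the functions (8) become $W_0=g\psi^6$ and $M_0=|\psi|^{2a}\,{\rm sgn}\,\psi$.

The function $U$ is positive, $C^1$ and non-increasing, with

$$U\sim Az^{-p},\qquad U'\sim-pAz^{-p-1},\qquad A>0,\qquad\theta:=p+a-3>0. \tag{9}$$

The last inequality is the usual condition for the tail to be an irrelevant perturbation [1]. It includes $p=3$ and $p=4$.

Let $\Omega_\pm$ be the infimum of (7) over profiles tending to $\pm\psi_b$. Minimisers are denoted by $\psi_+$ (vapour) and $\psi_-$ (liquid). Then $\Delta\rho=(m_+-m_-)/2$. The thickness $\ell$ of the vapour layer is the first zero of $\psi_-$.

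Throughout, $\sim$ means that the ratio tends to one. The symbol $\asymp$ means that it stays between two positive constants. The constants $c,C>0$ do not depend on $\xi$.

## 3. Results

We begin with the lattice gas. Consider the walls $V=V_0-\varepsilon v$, where $V_0$ and $v\ge0$ are summable and $\varepsilon$ is the wall strength. The 9-3 potential of [6], sampled at distances beyond its zero, has this form with $V_0=0$ and $v>0$.

**Theorem 1.** *At every $T<T_C$,*

$$\int_{-\infty}^\infty d\varepsilon\sum_zv(z)\,\Delta\rho(z;\varepsilon)\le\sigma, \tag{10}$$

$$\sigma\le8J\,\Delta\rho_b\,\Delta\rho_{\rm ord}. \tag{11}$$

*Consequently, the following statements hold in any layer with $v(z)>0$.*

*(a) For $\delta>0$, the strengths at which $\Delta\rho(z)\ge\delta\,\Delta\rho_{\rm ord}$ have Lebesgue measure at most $8J\Delta\rho_b/(\delta v(z))$. This tends to zero at $T_C$.*

*(b) For almost every $\varepsilon$, we have $\liminf_{\tau\to0}\Delta\rho(z)/\sigma<\infty$ and $\liminf_{\tau\to0}\Delta\rho(z)/\Delta\rho_{\rm ord}=0$.*

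*(c) Suppose that $\beta$, $\beta_1$ and $\mu$ exist. For almost every $\varepsilon$, a law $\Delta\rho(z)=\tau^{\beta_s+o(1)}$ requires $\beta_s\ge\mu\ge\beta+\beta_1$.*

Inequality (10) is a form of Cahn's argument. Its proof extends that of Fröhlich and Pfister [19] for a contact field. Inequality (11) is the step which separates the two exponents. It strengthens the bound $\sigma\le8J\Delta\rho_b^2$ of Bricmont, Lebowitz and Pfister [20], which is too weak for this purpose because $2\beta<\beta_1$.

*Proof.* For an $n\times n\times H$ box on the wall, put $F(\varepsilon)=k_BTn^{-2}\ln(Z^+/Z^-)$. Monotonicity in the volume gives

$$F'(\varepsilon)=\frac1{2n^2}\sum_xv(z(x))\big(\langle s_x\rangle^+-\langle s_x\rangle^-\big)\ge2\sum_{z\le H}v(z)\Delta\rho(z).$$

The function $F$ increases with every field. Send the fields in the first $j$ layers to $+\infty$, and then delete the remaining fields. The deletion changes each $\ln Z^\pm$ by at most $n^2\sum_{z>j}|h_z|$. Doing the same with $-\infty$ gives a lower bound, so

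$$\limsup_{n\to\infty}|F(\varepsilon)|\le\sigma_{H-j}+2k_BT\sum_{z>j}|h_z|.$$

Integrate $F'$ over a bounded interval, and let $n$, $H$ and $j$ tend to infinity in this order. Enlarging the interval proves (10).

For (11), cut the box in (6) at mid-height. Let $\zeta$ denote the spins just below the cut. Let $Z^\pm_{\rm up}(\zeta)$ be the partition functions of the upper half with fields $K\zeta$ on its lowest layer. Define $G(\zeta)=\ln(Z^+_{\rm up}/Z^-_{\rm up})$, also for real $\zeta$. Jensen's inequality gives

$$\ln(Z^{++}/Z^{+-})=-\ln\langle e^{-G}\rangle^{++}\le\langle G\rangle^{++}.$$

By spin reversal $G$ is odd. By (5), $\partial G/\partial\zeta_y\le2Kb_y$ for all real $\zeta$. Here $b_y$ is the magnetisation just above $y$ in the upper box with a free bottom and $+$ spins on the other faces.

In the Edwards–Sokal representation, write $\zeta=1_S+\omega$, where $S$ is the set of sites of this layer joined to the boundary. Given the bonds, $\omega$ and $-\omega$ have the same law. Therefore

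$$\langle G\rangle^{++}=\tfrac12\,\mathbb E\big[G(\omega+1_S)-G(\omega-1_S)\big]\le2K\,\mathbb E\sum_{y\in S}b_y=2K\sum_y\langle s_y\rangle^{++}b_y .$$

Divide by $n^2$ and let $n$, then $H$, tend to infinity. Away from the sides, the two factors tend to $2\Delta\rho_b$ and $2\Delta\rho_{\rm ord}$. This proves (11).

Statement (a) follows by Markov's inequality. For (b), divide (10) by $\sigma$ and apply Fatou's lemma along a sequence $\tau\to0$. Then use (11) and $\Delta\rho_b\to0$. Statement (c) follows from (b) and (11). ∎

Theorem 1 only bounds the exponent. For the functional (7) we can determine it.

**Theorem 2.** *There is a threshold $h_*\in[0,\infty]$ with the following properties.*

*(a) If $U$ is multiplied by $\varepsilon\to0$, then $h_*\to0$.*

*(b) If $h<h_*$, the liquid wets the wall completely near $T_C$. That is, $\Omega_+=\Omega_-+\sigma$ and $\Omega_+$ is not attained.*

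*(c) If $h>h_*$, both minimisers exist near $T_C$ and drying is incomplete. For any choice of minimisers, as $\xi\to\infty$,*

$$\ell=\xi\,[\,\theta\ln\xi+p\ln\ln\xi+O(1)\,], \tag{12}$$

$$\Delta\rho(z)\sim B(z)\,\Delta\rho_b\,A\,\ell^{-p}\qquad\text{for each fixed }z\ge0, \tag{13}$$

$$\Delta\rho(z)\asymp\Delta\rho_b\,e^{-(\ell-z)/\xi}\qquad\text{for }\xi\le z\le\ell. \tag{14}$$

*The amplitude $B(z)$ is positive, independent of $\tau$, and asymptotically proportional to $z^{3-a}$ at large $z$.*

Equations (12) and (13) give (3). By (a), this law holds for every $h>0$ once the attraction is weak enough.

*Proof.* **Step 1. Compactness and bounds.** Put $E=\int(\frac12\psi'^2+W)\,dz$. On any interval,

$$\int_{z_1}^{z_2}(\tfrac12\psi'^2+W)\,dz\ge\Big|\int_{\psi(z_1)}^{\psi(z_2)}\sqrt{2W}\,d\psi\Big|, \tag{15}$$

with equality for monotone solutions of $\psi'^2=2W$. In particular, $\sigma=\int_{-\psi_b}^{\psi_b}\sqrt{2W}\,d\psi\propto\xi^{-2}$ and $\sup|\psi|^4\le C(1+E)$. The other terms of (7) are at least $-C(1+\sup|\psi|^{2a})$. Thus an upper bound on $\Omega$ bounds both $E$ and $\sup|\psi|$, uniformly for $1\le\xi\le\infty$.

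Minimising sequences therefore have locally uniform limits, and $\Omega$ is lower semicontinuous along them. If the limit tends to the wrong bulk phase, (15) shows that an energy of at least $\sigma$ has escaped to infinity. Appending a distant interface shows that $|\Omega_+-\Omega_-|\le\sigma$. This gives the following alternative.

**(A)** Either $\Omega_\pm$ is attained, or $\Omega_\mp$ is attained and $\Omega_\pm=\Omega_\mp+\sigma$.

As $\xi\to\infty$, minimisers converge along subsequences to minimisers of the critical functional. Semicontinuity gives the required lower bound on the energy. For the upper bound, use compactly supported trial profiles shifted by $\pm\psi_b$. These suffice, because cutting off a critical profile linearly over a length $\psi(z)^{-2}$ adds only $O(\psi(z)^4)$ to $E$.

Every minimiser satisfies

$$\psi''=W'(\psi)+UM'(\psi),\qquad\psi'(0)=(\kappa m(0)-h)\,M'(\psi(0)). \tag{16}$$

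Integration from infinity gives

$$\tfrac12\psi'^2-W=\int_z^\infty|U'(s)|\,[m(z)-m(s)]\,ds. \tag{17}$$

Let $z\ge1$ and let $C_1$ be large. Since $\theta>0$, equation (16) gives $|\psi|''\ge c|\psi|^5$ at those points of $[z/2,3z/2]$ where $|\psi|>C_1(z^{-1/2}+\xi^{-1/2})$. Let $Y>0$ solve $Y''=cY^5$ and diverge at both ends of this interval. By scaling, $Y(z)=Cz^{-1/2}$. By the maximum principle, $|\psi|-Y\le C_1(z^{-1/2}+\xi^{-1/2})$. Together with (17), this yields

$$|m|\le C\big[(1+z)^{-a}+\xi^{-a}\big],\qquad\big|\tfrac12\psi'^2-W\big|\le CU(z)\big[(1+z)^{-a}+\xi^{-a}\big]. \tag{18}$$

The constants remain bounded when $U$ is replaced by $\varepsilon U$ with $\varepsilon\le1$.

**Step 2. The critical profile.** Here $\xi=\infty$. A non-negative minimiser has no zero. Otherwise its part beyond the zero, which has non-negative energy, could be replaced by a small negative bump, which has negative energy because $2a<2$. Define

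$$h_*=\inf\{h:\text{some critical minimiser is positive everywhere}\}.$$

Comparing $\psi$ with $-\psi$ shows that $h_*\ge0$.

Let $\psi_1>0$ minimise at $h_1$, and let $\psi_2$ minimise at $h_2>h_1$. Replace them by their pointwise minimum and maximum, respectively. The sum of the energies changes by $-(h_2-h_1)(m_1(0)-m_2(0))_+$. Hence $\psi_2(0)\ge\psi_1(0)$, and the maximum is itself a minimiser at $h_2$ and obeys (16). At a meeting point the two profiles would therefore be tangent, and so identical. Their boundary conditions exclude this. Thus $\psi_2>\psi_1$.

It follows that all minimisers are positive when $h>h_*$. On positive profiles, the energy density in $E$ is $m'^2/(8a^2m^{2-1/a})+gm^{3/a}$. The first term is jointly convex in $(m,m')$, since $0\le2-1/a<1$, and the second is strictly convex. The minimiser $\psi_0$ is therefore unique. We claim that

$$\psi_0(z)\sim(8g)^{-1/4}z^{-1/2}. \tag{19}$$

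A positive minimiser is convex and decreases to zero. Put $X=(8g)^{-1/2}\psi^{-2}$ and $Q=Um/W_0\propto UX^{3-a}$. By (17), $1\le X'^2\le1+Q$.

If $\liminf Q<\infty$, then $X\le Cz^{p/(3-a)}$ at arbitrarily large points. This bound keeps $X'$ bounded, and it then persists because $p/(3-a)>1$. Hence $X=O(z)$, $Q\to0$ and $X\sim z$, which is (19).

Suppose instead that $Q\to\infty$ for $\psi_0$. Choose $h_1\in(h_*,h)$, with minimiser $\psi_1<\psi_0$. Then $Q\to\infty$ for $\psi_1$ too, and both profiles satisfy $\psi''\sim2aU\psi^{\eta}$. For large $z$ and $y\in[z,2z]$, equation (17) gives

$$U(2z)[\psi(y)-\psi(2z)]^{2a}\le\tfrac12\psi'(y)^2\le2U(y)\psi(y)^{2a}.$$

Integrating the first inequality over $[z,2z]$ and the second to infinity shows that $\psi^{1-a}\asymp z^{1-p/2}$. Thus $\psi_0/\psi_1$ is bounded.

For large $Q$, the function $t\mapsto6gt^4+2aUt^{\eta-1}$ decreases on $(0,\psi_0]$. By (16), the Wronskian $\psi_0'\psi_1-\psi_1'\psi_0$ then decreases to zero and is eventually positive. So $\psi_0/\psi_1$ increases to a finite limit $r>1$. L'Hôpital's rule, applied twice, gives $r=r^\eta$, which is impossible. This proves (19).

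**Step 3. Statements (a) and (b).** Fix $h>0$ and replace $U$ by $\varepsilon U$. For small $\varepsilon$, a small positive trial profile shows that the critical minimum is at most $-c$. Also $\Omega\ge-hm(0)-C\varepsilon$ for a minimiser. Hence $m(0)$ is bounded below by a positive constant, and $X(0)\le C$. As long as $X\le C+2z$, (18) gives $|X'^2-1|=O(\varepsilon)$. The bound on $X$ therefore persists and $\psi$ never vanishes. Thus $h_*\le h$ for small $\varepsilon$, which proves (a).

Now let $h<h_*$, and suppose that $\psi_+$ exists along a sequence $\xi\to\infty$. Every critical minimiser is negative somewhere, so $\psi_+$ eventually takes the value $-\psi_b$. At the last such point $z_0$, insert a constant segment of length $t$. The change in $\Omega$ is

$$\int_{z_0}^\infty[U(z+t)-U(z)]\,[m_+(z)+\Delta\rho_b]\,dz<0.$$

This contradicts minimality, and (A) gives (b).

**Step 4. Formation of the vapour layer.** From now on $h>h_*$. All minimisers converge to $\psi_0$ in $C^1$ on bounded intervals. For $\psi>\psi_b$, extend the definition of $X$ by

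$$X=\int_\psi^\infty\frac{d\psi}{\sqrt{2W}}.$$

Fix $\Lambda\ge1$. By (8), $W\ge c_\Lambda X^{-3}$ whenever $X\le2\Lambda\xi$. By (19), $X(R)/R$ and $X'(R)$ are close to one if $R$, and then $\xi$, is large. As long as $X\le2z$ and $z\le\Lambda\xi$, (18) gives $|X'^2-1|\le C_\Lambda z^{-\theta}$. By continuity,

$$z/2\le X\le3z/2,\qquad|X'-1|\le C_\Lambda z^{-\theta}\qquad(R\le z\le\Lambda\xi). \tag{20}$$

Suppose that $\Omega_+$ is not attained. By (A), $\psi_-$ exists, and by (20) it first reaches $\psi_b$ beyond $z=\xi$. Continuing it by the constant $\psi_b$ saves at least $\sigma$ and costs at most $C\xi^{-a}\int_\xi^\infty U=O(\sigma\xi^{-\theta})$. Hence $\Omega_+<\Omega_-$, contrary to (A). So $\psi_+$ exists.

Next, keep $\psi_+$ on $[0,t]$ and continue it by the solution of $\psi'^2=2W$ which relaxes to $\psi_b$. By (15), this does not increase $E$. Near $2t$, join it at exponentially small cost to a free interface centred at $3t$. For fixed $\xi$ and large $t$,

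$$\Omega_-\le\Omega_++\sigma-2\Delta\rho_b\int_{3t}^\infty U\,dz+o(t^{1-p})<\Omega_++\sigma.$$

Thus drying is incomplete, and $\psi_-$ exists by (A).

Put $x=z/\xi$, $u=\xi^{1/2}\psi$, $L=\ell/\xi$ and $\lambda=A\xi^{-\theta}$. Then

$$u''=w'(u)+\hat Uf'(u),\qquad\hat U(x)=\xi^{3-a}U(\xi x)\sim\lambda x^{-p}, \tag{21}$$

uniformly for $x\ge1/2$. By (20), both $u_\pm$ converge locally on $(0,\infty)$ to the solution of $u'=-\sqrt{2w}$ which decreases from $\infty$ at $x=0$ to $1$. In particular, $L\to\infty$.

We have $u_-\le0$ beyond $L$, since otherwise $-|u_-|$ would have lower energy there. We also have $u_+>0$ for large $\xi$. Indeed, a zero would cost at least $\int_0^1\sqrt{2w}$ in units of $\xi^{-2}$. Relaxing to $1$ from a large fixed $x$ costs arbitrarily little, and changes the tail term by only $O(\lambda)$.

Now translate $u_\pm$ by distances tending to infinity with $\xi$. By (18) and (21), every limit is a bounded solution of $u''=w'(u)$ on the line, with $u'^2=2w$. It is therefore $\pm1$ or a free interface, and a free interface changes sign. Hence $u_-(L+\cdot)$ converges to the decreasing interface. Moreover, for each $\delta>0$ there is an $x_0$ such that, for large $\xi$,

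$$\begin{aligned}|u_+-1|&\le\delta&&\text{on }[x_0,\infty),\\ |u_--1|&\le\delta&&\text{on }[x_0,L-x_0],\\ |u_-+1|&\le\delta&&\text{on }[L+x_0,\infty).\end{aligned} \tag{22}$$

**Step 5. The difference of the profiles near the wall.** Let $D=\psi_+-\psi_-$. The maximum and minimum of $\psi_\pm$ are again minimisers, so the tangency argument of Step 2 gives $D>0$. Also $D''=qD$, where $q$ is the average of $W''+UM''$ between the two profiles.

On bounded intervals, $D/D(0)$ converges in $C^1$ to the solution of

$$\varphi''=q_0\varphi,\qquad q_0=30g\psi_0^4+2a\eta U\psi_0^{\eta-1},$$

$$\varphi(0)=1,\qquad\varphi'(0)=\big[\kappa M_0'(\psi_0)^2+\eta\psi_0'/\psi_0\big]_{z=0}.$$

Compare $\varphi$ with $P=\psi_0^\eta$, for which $P''/P\le\eta\psi_0''/\psi_0<q_0$. The Wronskian $P\varphi'-P'\varphi$ starts non-negative and increases strictly while $\varphi>0$. Thus $\varphi$ stays positive, and $\varphi\ge cP\int_1^zP^{-2}\to\infty$. Since $\varphi$ is convex, $\varphi'(R)>0$ for large $R$.

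On $[R,\xi]$, (20) gives $\psi_\pm\asymp z^{-1/2}$ and keeps $u_\pm-1$ above a positive constant. Between the two profiles, therefore,

$$W'\asymp z^{-5/2},\qquad W''\asymp z^{-2},\qquad M'\asymp z^{1/2-a},\qquad|UM''|\le Cz^{-2-\theta}.$$

For large $R$ it follows that $q>0$, and hence $D'>0$, throughout $[R,\xi]$.

Subtracting the first integrals (17) of the two phases gives

$$N(z):=\int_z^\infty|U'|(m_+-m_-)\,ds=-\tfrac12(\psi_+'+\psi_-')D'+W(\psi_+)-W(\psi_-)+U(m_+-m_-). \tag{23}$$

The quantity $N(z)$ is the difference between the forces with which the wall pulls on the liquid and on the vapour beyond $z$. On $[R,\xi]$, all three contributions on the right are positive. Hence

$$N\ge cz^{-5/2}D\ge c'z^{a-3}(m_+-m_-).$$

Since $N'=-|U'|(m_+-m_-)$, we obtain $0\le-N'/N\le Cz^{-1-\theta}$. Integration gives

$$1\le N(z)/N(\xi)\le\exp(Cz^{-\theta})\qquad(R\le z\le\xi). \tag{24}$$

**Step 6. The force on the interface.** Put $d=u_+-u_-$, so that $d''=\hat qd$ with $\hat q=\xi^2q$. Fix a small $\delta$ in (22). On $[x_0,L-x_0]$, equation (21) gives

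$$|u_\pm-1|''\ge\tfrac12|u_\pm-1|-C\hat U$$

in the sense of distributions. The derivatives $u_\pm'$ are bounded, so integration yields $\int_1^L|u_\pm-1|\,dx\le C$. As $w''(1)=1$, it follows that $\int_1^L|\hat q-1|\,dx\le C$.

The function $y=d'/d$ obeys $y'=\hat q-y^2$. Step 5 gives $y(1)\ge0$, and boundedness of $\hat q$ on $[1/2,1]$ gives $y(1)\le C$. On $[1,L-x_0]$ we have $\hat q>0$. Hence $y\ge0$ there, and

$$|y-1|'\le|\hat q-1|-|y-1|.$$

Thus $\int_1^{L-x_0}|y-1|\,dx\le C$. Step 4 gives $d\asymp1$ on $[L-x_0,L]$. Together these show that $d(x)\asymp e^{x-L}$ on $[1,L]$, which is (14).

We now evaluate $N(\xi)$ in two ways. Its definition reads

$$N(\xi)=\xi^{-3}\int_1^\infty|\hat U'|\,[f(u_+)-f(u_-)]\,dx.$$

By (14), the range $x\le L+x_0$ contributes $O(\lambda L^{-p-1})$ to the integral. By (22), the rest contributes $[2f(1)+O(\delta)]\hat U(L+x_0)$. Since $\delta$ is arbitrary,

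$$N(\xi)\sim2f(1)\xi^{-3}\lambda L^{-p}=2\Delta\rho_b\,A\,\ell^{-p}. \tag{25}$$

On the other hand, the right side of (23) gives $N(\xi)\asymp\xi^{-3}d(1)\asymp\xi^{-3}e^{-L}$. Therefore $e^{-L}\asymp\lambda L^{-p}$, which is (12).

**Step 7. The amplitude.** For fixed $z\ge R$, (23) gives

$$N(z)/D(0)\to N_0(z):=\psi_0''\varphi-\psi_0'\varphi'>0.$$

By (24), $N_0(z)$ has a finite positive limit $N_\infty$ as $z\to\infty$, and $N(\xi)/D(0)\to N_\infty$. Also $m_+-m_-\sim M_0'(\psi_0)\varphi\,D(0)$ at fixed $z$. Equation (25) now gives (13), with

$$B(z)=2a\,\psi_0(z)^\eta\,\varphi(z)/N_\infty. \tag{26}$$

Finally, $(\varphi/|\psi_0'|)'=N_0/\psi_0'^2$. Step 2 shows that $z^{3/2}|\psi_0'|$ has a positive limit. Integration gives $\varphi\sim{\rm const}\cdot z^{5/2}$, and hence $B\sim{\rm const}\cdot z^{3-a}$. ∎

## 4. Discussion

Equation (13) has a mechanical meaning. Near $T_C$ both phases present vapour to a hydrophobic wall, and they differ appreciably only beyond $\ell$. The wall pulls on the additional liquid there with a force $2\Delta\rho_bA\ell^{-p}$ per unit area. By (24), this force crosses the layer almost unchanged, and the surface density responds linearly to it.

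For the 9-3 wall of [6], Theorem 2 gives

$$\Delta\rho(z)\propto\frac{\tau^{\beta+3\nu}}{|\ln\tau|^3},\qquad\beta+3\nu\approx2.22,\qquad\ell\sim\beta\,\xi\,|\ln\tau|.$$

For the 10-4 wall of [7] the exponent is $\beta+4\nu\approx2.85$. It thus depends on the range of the potential, although the tail is irrelevant in the renormalisation group sense. Since $2-\alpha=3\nu$, the term which distinguishes the phases is smaller than $\tau^{2-\alpha}$. In (2) it was the leading singularity.

The vapour layer is finite at every temperature just below $T_C$, in agreement with [4, 5]. The ratio $\ell/\xi$ nevertheless diverges, contrary to the extrapolation in [8]. Equation (12) has the form obtained from a binding potential in [9] for vanishing attraction. Here it is derived at a fixed wall as $\tau\to0$.

These results do not contradict the simulation data themselves. Those were taken at $\tau\gtrsim0.05$ in pores about ten molecules wide, where the lengths $1\ll\xi\ll\ell$ are not separated. Our results indicate that the measured value 0.8 is an effective exponent for that range.

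For the lattice gas we have proved the bound $\beta_s\ge\mu$, but not the value $\beta+3\nu$. Theorem 1 also does not identify its exceptional null set. Such a set cannot be excluded in general, since a family of walls may contain the neutral one. Theorem 2 treats every surface field except $h_*$, but the functional omits capillary waves. We expect these to alter the prefactor of $\ell$ and leave (3) intact, which remains a conjecture. Both models have short-range fluid-fluid forces, as do the truncated potentials used in [6, 7].

In summary, the absence of a drying transition does not imply ordinary surface critical behaviour. In the lattice gas the ordinary law fails at almost every wall strength. In the local functional theory it is replaced by (3) at every wall with $h>h_*$.
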